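\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\begin{document}

\title{Truly naked rotating horizons: an exact criterion and extension beyond the horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A horizon is called truly naked if the tidal forces on a falling observer
diverge there while the curvature invariants remain finite. For rotating
metrics, the existing classification rests on term-by-term estimates and on an
assumed form of the observer's trajectory. We remove both assumptions and obtain
a necessary and sufficient criterion. It holds in any dimension $D\geq4$, for
any topology of a compact horizon, and for expansions with real powers and
logarithms. Tidal forces on a single falling shell are bounded if and only if
the metric has a $C^{2}$ extension through a Killing horizon. This happens
exactly when two explicit conditions hold and one exponent $\mu$ exceeds $2$.
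The same exponent gives the rate of divergence and the best differentiability of
an extension. The two conditions follow from the null energy condition, which
therefore makes every such singularity weak. In Einstein spaces the leading
divergence is a Weyl tensor of type N.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scalar invariants cannot decide whether a surface of vanishing lapse is a
horizon or a singularity. A falling observer moves ultrarelativistically with
respect to the stationary frame, and the boost amplifies some components of the
curvature. They can become large \cite{HR} or infinite \cite{PZ,Z} although all
invariants stay finite. In the latter case one speaks of a truly naked black
hole.

For spherical symmetry the situation is understood. Bronnikov, Elizalde,
Odintsov and Zaslavskii \cite{BEOZ} related truly naked horizons to the behavior
of the metric in the quasiglobal coordinate. Maeda and Mart\'{\i}nez \cite{MM}
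expressed regularity through second derivatives with respect to this coordinate.
With rotation, regularity conditions were derived in \cite{MMV,TZ,OZ1}. The
classification of rotating horizons into usual, naked and truly naked ones is
due to Ovcharenko and Zaslavskii \cite{OZ2}, and it is our starting point.

Three questions remain after that work. First, it treats most expansion
coefficients as independent and estimates the terms of each curvature component
separately. The resulting thresholds are neither necessary nor sufficient, as we
show in Sec.~\ref{sec:four}. Second, the polar velocity of the observer is
assumed to be bounded, and a similar assumption is made in \cite{TZ}. This cannot
be taken for granted, since the polar force may diverge. Third, bounded curvature
does not by itself provide a space-time beyond the horizon. General local
extension theorems exist \cite{Clarke,Racz}, but they do not tell which metrics
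of the Boyer--Lindquist form satisfy their hypotheses.

Further motivation comes from extremal black holes in anti-de Sitter space
\cite{HKS} and in theories with higher curvature corrections \cite{HKRS}. Their
horizons are often truly naked because of non-integer powers of the radial
coordinate, which Taylor expansions do not describe.

The present paper settles the three questions for a class of metrics that admits
such powers. Theorem 1 gives the exact criterion and the extension. Theorem 2
shows what the null energy condition implies. Theorem 3 states the criterion
directly in terms of the metric functions used in \cite{OZ2}.

Two of our tools are standard: Gaussian null coordinates \cite{MI}, and the
detection of singularities through second derivatives along an affine parameter
\cite{CR,KIMT,HKS}. The main difficulty is that such coordinates, with a
continuous limit of the metric, need not exist. We derive their existence from
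the boundedness of tidal forces and, independently, from the energy condition.

\section{General setup}\label{sec:setup}

We consider the metric
\begin{equation}
ds^{2}=-N^{2}dt^{2}+\frac{du^{2}}{A}
+\gamma_{ab}(dy^{a}-\omega^{a}dt)(dy^{b}-\omega^{b}dt),
\qquad \omega^{a}=\omega^{i}\eta_{i}^{a},
\label{metric}
\end{equation}
for small $u>0$. The $y^{a}$ are coordinates on a closed connected manifold
$\Sigma$ of dimension $D-2$. The vector fields $\eta_{i}$ generate an effective
action of a torus on $\Sigma$. The quantities $N$, $A$, $\omega^{i}$, $\gamma$
are independent of $t$ and invariant under the torus. The torus may be trivial,
so static metrics without spatial symmetry are included. The case of \cite{OZ2}
is $\Sigma=S^{2}$, $\eta=\partial_{\varphi}$, $u=r-r_{h}$.

The matrix $G_{ij}=\gamma(\eta_{i},\eta_{j})$ is invertible on an open dense set,
whose points we call generic. We denote by $h=du^{2}/A+\gamma$ the metric of a
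slice $t=\mathrm{const}$, and put $e_{0}=(\partial_{t}+\omega)/N$,
$e_{1}=\sqrt{A}\,\partial_{u}$.

A smooth function or tensor is \emph{admissible} if it has an asymptotic
expansion
\begin{equation}
f\sim\sum_{\alpha,s}f_{\alpha s}(y)\,u^{\alpha}(\ln u)^{s}
\label{phg}
\end{equation}
which can be differentiated term by term any number of times. Here the $\alpha$
are real, $s=0,1,2,\dots$, the coefficients are smooth on $\Sigma$, and only
finitely many terms have $\alpha$ below any given number. By Borel's lemma, every
such series is the expansion of an admissible quantity.

We write $f=O_{+}(u^{\alpha})$ if $f=O(u^{\alpha+\delta})$ for some $\delta>0$,
and $f\asymp g$ if $|f/g|$ lies between positive constants. For admissible $f$,
an estimate $O(u^{\alpha})$ or $O_{+}(u^{\alpha})$ means that certain
coefficients vanish. It therefore survives the application of $\partial_{a}$ and
$u\partial_{u}$, and \emph{it holds uniformly on $\Sigma$ if it holds at every
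generic point}.

Our standing assumption is that each of $u^{-p}N^{2}$, $u^{-q}A$, $\omega^{i}$,
$\gamma$ is admissible and equals a smooth limit plus $O_{+}(1)$. The first two
limits are positive, and the limit $\gamma_{H}$ of $\gamma$ is positive definite.
The real numbers $p,q$ enter through
\begin{equation}
\sigma=\frac{p-q+2}{2},\qquad \nu=\frac{p+q-2}{2},\qquad
\bar\sigma=\min\left(\sigma,\frac{p}{2}\right).
\end{equation}
Thus $p=\sigma+\nu$, $N/\sqrt{A}\asymp u^{\sigma-1}$ and
$N\sqrt{A}\asymp u^{\nu+1}$. For $q\geq2$ we have $\bar\sigma=\sigma\leq p/2\leq\nu$,
while for $q<2$ we have $\nu<p/2=\bar\sigma<\sigma$.

We take $\nu\geq0$, which covers all $p,q\geq1$, and $\sigma>0$. Every timelike
geodesic obeys $|du/d\tau|\leq Cu^{1-\sigma}$. So for $\sigma\leq0$ the surface
$u=0$ is not reached in finite proper time, and the question of crossing it does
not arise. No field equations and no bounds on curvature invariants are assumed.

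Fix a small $u_{0}$ and a number $E>\max_{u\leq u_{0}}N$. A \emph{shell} is the
family of timelike geodesics of unit mass and energy $E$ that leave the surface
$t=0$, $u=u_{0}$ orthogonally in the inward direction. Their angular momenta
$L_{i}$ vanish. A particle with velocity $U$ measures the tidal tensor
$R(U,\cdot,U,\cdot)$ on $U^{\perp}$. Its norm is the same in all comoving
orthonormal frames, including the parallelly propagated ones.

We call the horizon \emph{regular} if this norm is uniformly bounded on a shell,
and \emph{singular} otherwise. We shall see that the choice of shell is
irrelevant. A singular horizon with bounded scalar invariants is \emph{truly
naked}.

Two conditions will play the main role:
\begin{align}
&\partial_{a}\ln(N^{2}A)=O_{+}(u^{q-2}),\tag{I}\label{I}\\
&\partial_{a}\omega^{i}=O_{+}(u^{\nu}),\qquad
\omega^{i}=\Omega^{i}+O(u^{\bar\sigma}),\qquad\Omega^{i}=\mathrm{const}.
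\tag{II}\label{II}
\end{align}
The first is automatic for $q<2$. Write $N\sqrt{A}=\hat a(u)e^{F}$, where $F$ has
zero mean on $(\Sigma,\gamma_{H})$. Then (\ref{I}) says that
$F=O_{+}(u^{q-2})$. We proceed as follows.
\begin{itemize}
\item We describe the fall of a shell without assuming regularity
(Sec.~\ref{sec:fall}).
\item We deduce (\ref{I}) and (\ref{II}) from regularity (Sec.~\ref{sec:cond}).
\item From (\ref{I}) and (\ref{II}) we construct coordinates in which the metric
is continuous up to the horizon (Sec.~\ref{sec:chart}).
\item We find the leading part of the curvature in these coordinates
(Sec.~\ref{sec:class}).
\end{itemize}

\section{Motion of a falling particle}\label{sec:fall}

Let $\pi_{u},\pi_{a}$ be the covariant spatial components of $U$. For $L_{i}=0$
the normalization of $U$ gives
\begin{equation}
-\pi_{u}=H=\frac{\sqrt{E^{2}-M}}{N\sqrt{A}},\qquad
M=N^{2}(1+\gamma^{ab}\pi_{a}\pi_{b}).
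\label{H}
\end{equation}
This is the Hamiltonian for evolution in $u$. The full Hamiltonian contains
$E-\omega^{i}L_{i}$ in place of $E$. At $L_{i}=0$ the additional term only moves
the particle along the orbits of the torus, so it does not affect invariant
quantities. For these we may use
\begin{equation}
\frac{dy^{a}}{du}=\frac{\partial H}{\partial\pi_{a}},\qquad
\frac{D\pi_{a}}{du}=-\nabla_{a}H,\qquad \frac{dH}{du}=\partial_{u}H.
\label{ham}
\end{equation}
Here $D$ and $\nabla$ refer to the connection of $\gamma_{H}$, with the momentum
parallelly transported in $\nabla_{a}H$.

Introduce $\zeta=-\ln u$ and
\begin{equation}
T=-\tfrac12\ln(1-M/E^{2})\geq\frac{M}{2E^{2}},\qquad
Q=-\ln(\hat aH/E)=F+T.
\end{equation}
At fixed $y$ and $\pi$ we have $\partial_{\zeta}M=-(p+o(1))M$, uniformly in both.
Also $2T\leq M/(E^{2}-M)$. The last equation in (\ref{ham}) therefore gives
\begin{equation}
\frac{dQ}{d\zeta}\leq\partial_{\zeta}F-(p+o(1))\,T.
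\label{diss}
\end{equation}
We take $u_{0}$ so small that the coefficient $p+o(1)$ is positive.

Since $\partial_{\zeta}F=O_{+}(1)$ is integrable in $\zeta$, the quantity $Q$ is
bounded above. Hence $E^{2}-M\geq c>0$ on the whole shell, and there are no
turning points. Write
\begin{equation}
U=\frac{E}{N}(e_{0}+Vn),\qquad V^{2}=1-N^{2}/E^{2},
\end{equation}
where $n$ is a unit vector tangent to the slice. The angle $\psi$ between $n$ and
$-e_{1}$ obeys $\sin^{2}\psi\leq M/E^{2}$. Consequently
\begin{equation}
\cos\psi\geq c>0,\qquad |du/d\tau|\asymp u^{1-\sigma},\qquad
\tau_{H}-\tau\asymp u^{\sigma}.
\label{fall}
\end{equation}
Every particle reaches $u=0$ at a finite proper time $\tau_{H}$. By the uniformity
of (\ref{fall}), $\tau_{H}$ depends continuously on the starting point.

Let $\Theta_{u}:\Sigma\to\Sigma$ send the starting point to the position of the
particle at level $u$. This map is homotopic to the identity and $\Sigma$ is
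closed, so \emph{$\Theta_{u}$ is onto} for every $u$.

\section{Conditions required by finite tidal forces}\label{sec:cond}

In this section we suppose that the horizon is regular. A Jacobi field $J\perp U$
then solves a linear equation with bounded coefficients on a bounded interval of
proper time. If its initial data are bounded over the shell, then
\begin{equation}
|J|+|\nabla_{U}J|\leq C.
\label{jac}
\end{equation}
This applies to the variations of the starting point and to the Killing vectors
$\eta_{i}$.

\subsection{Condition on $N^{2}A$}

Suppose that (\ref{I}) fails. Then $q\geq2$, and the leading term of $F$ is
\begin{equation}
F=\epsilon\,(f(y)+o(1)),\qquad \epsilon=u^{\alpha}\zeta^{s},\qquad
0\leq\alpha\leq q-2<p,
\label{lead}
\end{equation}
with a nonconstant invariant function $f$. We show that the particles gather near
the critical points of $f$, and that this contradicts (\ref{jac}). Angular
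brackets will denote the average along a trajectory over
$\zeta_{0}\leq\zeta\leq Z$, where $\zeta_{0}=-\ln u_{0}$. The limits
$Z\to\infty$ are uniform over the shell.

Since $\partial_{\zeta}F=-\alpha F+o(\epsilon)$ and
$d\epsilon/d\zeta=(-\alpha+o(1))\epsilon$, inequality (\ref{diss}) becomes
\begin{equation}
\frac{d}{d\zeta}\frac{Q}{\epsilon}\leq-(p-\alpha+o(1))\frac{T}{\epsilon}+o(1),
\qquad \frac{Q}{\epsilon}=\frac{T}{\epsilon}+f+o(1).
\end{equation}
So $Q/\epsilon$ is bounded above, and it is bounded below because $T\geq0$.
Integrating the inequality, we find
\begin{equation}
M/\epsilon\leq C,\qquad \langle M/\epsilon\rangle\to0.
\label{avM}
\end{equation}

Next consider $\mathcal{V}=u^{\nu}\epsilon^{-1}\pi_{a}\nabla^{a}f$. From
$|\pi|\leq\sqrt{M}/N$ and $2\nu-p=q-2$ we obtain
\begin{equation}
|\mathcal{V}|\leq C\sqrt{u^{q-2}/\epsilon}\,\sqrt{M/\epsilon}\leq C\sqrt{M/\epsilon}.
\end{equation}
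Equation (\ref{H}) gives $\nabla_{a}H=-H\nabla_{a}F+O(u^{-\nu-1}M)$ and
$|\pi|\,|\partial H/\partial\pi|=O(u^{-\nu-1}M)$. Therefore
\begin{equation}
\frac{d\mathcal{V}}{d\zeta}=-u^{\nu+1}H\left(|\nabla f|^{2}+o(1)\right)
+O(|\mathcal{V}|)+O(M/\epsilon),
\end{equation}
where $u^{\nu+1}H\asymp1$. We average this equation. Since $\mathcal{V}$ is
bounded, (\ref{avM}) and the Cauchy--Schwarz inequality yield
\begin{equation}
\langle|\nabla f|^{2}\rangle\to0.
\label{avf}
\end{equation}

Now let $J$ be the Jacobi field of a unit variation of the starting point. Let
$J_{\perp}$ be its part orthogonal to $e_{0}$ and $n$, so that
$|J_{\perp}|\leq|J|$. The vector $e_{0}$ annihilates both $u$ and $f$. Hence the
variation of $f$ at fixed $u$ is
\begin{equation}
J(f)-J(u)\frac{U(f)}{U(u)}=J_{\perp}(f)-J_{\perp}(u)\frac{n(f)}{n(u)}.
\end{equation}
Here $|J_{\perp}(u)|\leq\sqrt{A}\,|J_{\perp}|$ and $|n(u)|=\sqrt{A}\cos\psi$. By
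(\ref{fall}) and (\ref{jac}), the functions $f\circ\Theta_{u}$ have a common
Lipschitz constant.

By Sard's theorem, the range of $f$ contains a closed interval of regular values
of positive length. On its preimage $|\nabla f|\geq c>0$. As $\Theta_{u}$ is onto,
$f\circ\Theta_{u}$ equals the midpoint of this interval somewhere. It then stays
in the interval on a ball whose radius does not depend on $u$. Thus
\begin{equation}
\int_{\Sigma}|\nabla f|^{2}\circ\Theta_{u}\geq c'>0\quad\text{for all }u.
\end{equation}
Averaging over $\zeta$ contradicts (\ref{avf}). So (\ref{I}) is necessary.

\subsection{Transverse momentum}

The following estimates use only (\ref{I}). There is a number $\beta$ such that
\begin{equation}
0<\beta<\bar\sigma,\qquad
\partial_{a}\frac{1}{N\sqrt{A}}=O_{+}(u^{-\beta-1}),\qquad |\pi|=O(u^{-\beta}).
\label{beta}
\end{equation}
For $q<2$, equation (\ref{ham}) gives $|D\pi/du|=O(u^{-\nu-1})$, and any $\beta$
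between $\nu$ and $p/2$ will do.

For $q\geq2$, choose $q-2<\alpha<p'<p$ with $F=O(u^{\alpha})$. For small $u$,
(\ref{diss}) gives $dQ/d\zeta\leq-p'Q+Cu^{\alpha}$. Hence $Q\leq Cu^{\alpha}$,
$M=O(u^{\alpha})$ and $|\pi|=O(u^{(\alpha-p)/2})$. Both $(\alpha-p)/2$ and
$\alpha-\nu$ exceed $-\sigma$, so any $\beta<\sigma$ close enough to $\sigma$ will
do. In both cases
\begin{equation}
\sin\psi=O(u^{p/2-\beta})=O_{+}(u^{q/2-1}).
\label{psi}
\end{equation}

\subsection{Condition on $\omega$}

The one-form dual to $\eta_{i}$ is
$\eta_{i}^{\flat}=\vartheta_{i}-G_{ij}\omega^{j}dt$, where
$\vartheta_{i}=\gamma_{ab}\eta_{i}^{a}dy^{b}$. Cartan's formula gives
$d\vartheta_{i}(\eta_{j},\cdot)=-dG_{ij}$. So for $X,X'$ tangent to the slice,
\begin{equation}
d\eta_{i}^{\flat}(e_{0},X)=G_{ij}X(\omega^{j})/N,\qquad
d\eta_{i}^{\flat}(X,X')=d\vartheta_{i}(X,X').
\end{equation}
Let $m$ be any unit vector of the slice orthogonal to $n$. The unit vectors $m$
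and $(E/N)(Ve_{0}+n)$ are orthogonal to $U$. Projecting
$2\nabla_{U}\eta_{i}=d\eta_{i}^{\flat}(U,\cdot)$ on them and using (\ref{jac}), we
get
\begin{equation}
G_{ij}\,m(\omega^{j})=O(N^{2})-NV\,d\vartheta_{i}(n,m),\qquad
G_{ij}\,n(\omega^{j})=O(N).
\end{equation}
By (\ref{psi}),
\[
d\vartheta_{i}(n,m)=O(\sin\psi)+O(\sqrt{A}\,|\partial_{u}\gamma|)=O_{+}(u^{q/2-1}).
\]

Some particle passes through every point $(u,y)$. At each generic $y$ we thus have
$m(\omega^{i})=O_{+}(u^{\nu})$ and $n(\omega^{i})=O(N)$. A unit vector tangent to
$\Sigma$ has a component of size at most $\sin\psi$ along $n$, and
$N\sin\psi=O_{+}(u^{\nu})$. Therefore
\begin{equation}
\partial_{a}\omega^{i}=O_{+}(u^{\nu}),\qquad
\sqrt{A}\,\partial_{u}\omega^{i}=O(N+u^{\nu}).
\end{equation}
These estimates extend from the generic points to all of $\Sigma$. The first makes
the limit of $\omega^{i}$ constant, because $\nu\geq0$. The second reads
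$\partial_{u}\omega^{i}=O(u^{\bar\sigma-1})$. So (\ref{II}) is necessary as well.

\section{Transformation to coordinates attached to falling light rays}
\label{sec:chart}

From now on we assume (\ref{I}) and (\ref{II}), whether or not the horizon is
regular. We pass to corotating coordinates, so that $\omega^{i}=O(u^{\bar\sigma})$
and $\partial_{t}$ is the former $\partial_{t}+\Omega^{i}\eta_{i}$. This does not
change the energy of particles with $L_{i}=0$.

\textbf{Advanced time.} For an invariant function $x(u,y)$, the gradient of
$v=t+x$ is null if
\begin{equation}
\partial_{u}x=\frac{\sqrt{1-N^{2}|\partial x|^{2}}}{N\sqrt{A}},\qquad
|\partial x|^{2}=\gamma^{ab}\partial_{a}x\,\partial_{b}x.
\label{eik}
\end{equation}
We solve this equation by iteration, starting from $\int du/(N\sqrt{A})$. The
expansions are integrated term by term, without integration constants.

By (\ref{beta}), the first iterate obeys
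\begin{equation}
\partial_{a}x=O_{+}(u^{-\beta}).
\label{dx}
\end{equation}
Then $N^{2}|\partial x|^{2}=O_{+}(1)$, since $2\beta<p$. The square root changes $x$
by $O_{+}(u^{\sigma-2\beta})$, so (\ref{dx}) persists, since $\beta<\sigma$. If two
iterates differ by $O_{+}(u^{\alpha})$, the next two differ by
$O_{+}(u^{\alpha+\sigma-\beta})$. The iteration therefore converges as a formal
series. Borel's lemma gives an invariant admissible $x$ which satisfies (\ref{dx})
and solves (\ref{eik}) up to $O(u^{\infty})$.

\textbf{Angular coordinates.} Let $\ell$ be the gradient of $v$. Then
$\ell^{u}=A\partial_{u}x\asymp u^{1-\sigma}$, and the integral curves of $\ell$ obey
\begin{equation}
\frac{dy^{a}}{du}=\frac{\gamma^{ab}\partial_{b}x}{\ell^{u}}-c^{i}\eta_{i}^{a},
\qquad c^{i}=\frac{\omega^{i}}{N^{2}\ell^{u}}
=\frac{\omega^{i}}{N\sqrt{A}\sqrt{1-N^{2}|\partial x|^{2}}}+O(u^{\infty}).
\label{ray}
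\end{equation}
The first term is $O_{+}(u^{-1})$. By (\ref{II}), (\ref{beta}) and (\ref{dx}),
\[
\partial_{a}c^{i}=O_{+}(u^{\nu})\,u^{-\nu-1}+O(u^{\bar\sigma-\beta-1})=O_{+}(u^{-1}).
\]
Thus $c^{i}=\hat c^{i}(u)+O_{+}(u^{-1})$, where $\hat c^{i}$ is the mean of $c^{i}$.

The part $\hat c^{i}$ may be nonintegrable. It is removed by a $u$-dependent rigid
rotation, under which all our tensors on $\Sigma$ are invariant. After this
rotation, (\ref{ray}) takes the form $u\,dy/du=O_{+}(1)$. Picard iteration from
$u=0$ gives a unique solution $y(u,Y)=Y+O_{+}(1)$ for each $Y\in\Sigma$. It is
admissible, commutes with the torus, and is a diffeomorphism in $Y$ for small $u$.

\textbf{Radial coordinate.} Along these curves put
\begin{equation}
\lambda=\int_{0}^{u}\frac{du}{\ell^{u}}=\lambda_{H}(Y)\,u^{\sigma}(1+O_{+}(1)),
\qquad\lambda_{H}>0.
\end{equation}
Inversion by iteration shows that quantities admissible in $u$ are admissible in
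$\lambda$.

In the coordinates $(v,u,Y)$ we have
$g(\partial_{u},\cdot)=dv/\ell^{u}+O(u^{\infty})$. Let $x_{a}$, $\lambda_{a}$,
$y_{a}$ be the derivatives of $x$, $\lambda$, $y$ with respect to $Y^{a}$ at fixed
$u$. Then $du/\ell^{u}=d\lambda-\lambda_{a}dY^{a}$, and
\begin{align}
ds^{2}={}&2dv\,(d\lambda-\lambda_{a}dY^{a})-N^{2}(dv-x_{a}dY^{a})^{2}
+\left|y_{a}dY^{a}-\omega\,(dv-x_{a}dY^{a})\right|_{\gamma}^{2}
+O(\lambda^{\infty})\nonumber\\
={}&2dv\,d\lambda+g_{IJ}(\lambda,Y)\,dz^{I}dz^{J}+O(\lambda^{\infty}),
\qquad z^{I}=(v,Y^{a}).
\label{gnc}
\end{align}
The remainder vanishes to infinite order together with all its derivatives. Since
$x_{a}=O(u^{-\beta})$, both $Nx_{a}$ and $\omega x_{a}$ are $O_{+}(1)$. Also
$\lambda_{a}=O(\lambda)$. The components $g_{IJ}$ are thus admissible, and
\begin{equation}
g_{vI}=O_{+}(1),\qquad g_{ab}=\gamma_{H\,ab}+O_{+}(1).
\label{cont}
\end{equation}
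So the metric is continuous and nondegenerate up to $\lambda=0$. There
$g(\partial_{v},\cdot)=d\lambda$, which means that this surface is null and is
generated by the Killing vector $\partial_{v}$.

Appendix~\ref{app:vel} shows that on any shell
\begin{equation}
U^{v}=O(1),\qquad U^{a}=O(1),\qquad U^{\lambda}\to-E.
\label{vel}
\end{equation}
Comoving frames and their inverses therefore have bounded components in these
coordinates. Each particle has an endpoint on $\lambda=0$, with
$\lambda\approx E(\tau_{H}-\tau)$. Every $Y\in\Sigma$ occurs as an endpoint, because
the endpoint map is a uniform limit of surjections of a compact manifold.

\section{Behavior of the curvature and classification of horizons}
\label{sec:class}

Remove from the expansion of $g_{IJ}$ all Taylor terms, that is, the powers
$\lambda^{0},\lambda^{1},\lambda^{2},\dots$ without logarithms. Let the leading
remaining term be
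\begin{equation}
S(\lambda)\,\Xi_{IJ}(Y),\qquad S=\lambda^{\mu}(\ln\lambda)^{s},\qquad\Xi\not\equiv0.
\end{equation}
If nothing remains, put $\mu=\infty$. By (\ref{cont}), $\mu>0$. If $\mu$ is an
integer, then $s\geq1$. Deciding whether $\mu>2$ takes finitely many steps of the
iterations in Sec.~\ref{sec:chart}.

Suppose that $\mu\leq2$. Then $S''$ is unbounded:
\begin{equation}
S''\asymp\lambda^{\mu-2}|\ln\lambda|^{s}\quad(\mu\neq1),\qquad
S''\asymp\lambda^{-1}|\ln\lambda|^{s-1}\quad(\mu=1).
\label{rate}
\end{equation}
We have $\partial_{\lambda}^{2}g_{IJ}=S''(\Xi_{IJ}+o(1))$. The first derivatives of
the metric, and its other second derivatives, are
$O(1+\lambda^{\mu-1}|\ln\lambda|^{s})$. They and their pairwise products are
$o(S'')$, because $\mu>0$. The coordinate formula for the Riemann tensor now gives
\begin{equation}
R_{\lambda I\lambda J}=-\tfrac12S''\,(\Xi_{IJ}+o(1)),
\label{riem}
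\end{equation}
and all components not related to these by symmetry are $o(S'')$.

For a unit vector $X\perp U$ put $\tilde X=X-(X^{\lambda}/U^{\lambda})U$. By
(\ref{vel}), the map $X\mapsto\tilde X$ extends to an isomorphism of $U^{\perp}$ onto
the kernel of $d\lambda$, which is bounded together with its inverse. Hence
\begin{equation}
R(U,X,U,X)=-\tfrac12E^{2}S''\,\bigl(\Xi_{IJ}\tilde X^{I}\tilde X^{J}+o(1)\bigr).
\label{tidal}
\end{equation}
No cancellation can remove this divergence at a point where $\Xi\neq0$. We can now
state the main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Under the assumptions of
Sec.~\ref{sec:setup}, the following statements are equivalent.}
\begin{itemize}
\item[(a)] \emph{The tidal tensor is bounded on a shell.}
\item[(b)] \emph{Conditions (\ref{I}) and (\ref{II}) hold, and $\mu>2$.}
\item[(c)] \emph{The space-time has a $C^{2}$ extension in which every geodesic of
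a shell continues beyond $\tau_{H}$.}
\end{itemize}
\emph{If they hold, the extension can be chosen so that $u=0$ is a Killing horizon
of $\partial_{t}+\Omega^{i}\eta_{i}$. For any integer $k\geq2$, statement (c) with
$C^{k}$ is equivalent to statement (b) with $\mu>k$. If (\ref{I}) and (\ref{II})
hold but $\mu\leq2$, the tidal tensor diverges at the rate (\ref{rate}) along every
particle that ends where $\Xi\neq0$.}

\medskip\noindent\emph{Proof.} Assume (a). Section~\ref{sec:cond} gives (\ref{I}) and
(\ref{II}). If $\mu\leq2$, some particle ends where $\Xi\neq0$, and (\ref{tidal})
contradicts (a). This proves (b). Equation (\ref{tidal}) also proves the last
assertion of the theorem.

Assume (b) with $\mu>k$. Each component of (\ref{gnc}) is a polynomial in $\lambda$ of
degree at most $k$, plus an admissible remainder $O_{+}(\lambda^{k})$. Define the
metric for small negative $\lambda$ by these polynomials. The result is $C^{k}$ and
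independent of $v$, and $\lambda=0$ is a Killing horizon by (\ref{cont}). By
(\ref{vel}), every particle reaches it with a finite velocity and crosses it. This
proves (c).

Assume (c). The pairs formed by a starting point and a time $0\leq\tau\leq\tau_{H}$
make up a compact set. It lies in the domain of the geodesic flow of the extension,
and this flow is continuous. So the velocities $U$ lie in a compact subset of the
tangent bundle. The curvature is continuous, and (a) follows.

It remains to exclude a $C^{k}$ extension when $2<\mu\leq k$. Let $k'$ be the least
integer with $k'\geq\mu$. All derivatives of the metric containing fewer than $k'$
differentiations in $\lambda$ are bounded. Hence
\[
(\nabla_{\lambda})^{k'-2}R_{\lambda I\lambda J}=-\tfrac12S^{(k')}(\Xi_{IJ}+o(1))+O(1).
\]
This is unbounded along a particle ending where $\Xi\neq0$. By (\ref{vel}), the same
tensor is unbounded in the comoving frame. That is impossible in a $C^{k'}$
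extension through which the particle passes. $\square$

\medskip
Statement (b) does not mention a shell, so (a) and (c) hold either for all shells or
for none. In the regular case the whole Riemann tensor is finite along every geodesic
that crosses the horizon, although only the tidal tensor on one shell was assumed to
be bounded. For $\mu=\infty$, Borel's lemma gives a $C^{\infty}$ extension. The
classification is collected in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}\hline
Conditions & Tidal forces & Extension crossed by a shell\\\hline\hline
(I) or (II) fails & unbounded on every shell & no $C^{2}$ extension\\\hline
(I), (II), $0<\mu\leq2$ & diverge at the rate (\ref{rate}) & $C^{0}$, but not $C^{2}$\\\hline
(I), (II), $\mu>2$ & bounded & $C^{k}$ exactly for $k<\mu$\\\hline
\end{tabular}
\caption{Classification of horizons. In the first two rows the horizon is truly naked
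whenever the scalar invariants are bounded. By Theorem 2, the first row violates the
null energy condition.}
\label{tab}
\end{table}

\section{Relation to energy conditions and algebraic types}

Suppose now that $R_{\mu\nu}k^{\mu}k^{\nu}\geq0$ for all null vectors $k$ near the
horizon. With the Einstein equations this is the null energy condition. Taking
$k=e_{0}\pm e_{\alpha}$, we get $R_{00}+R_{\alpha\alpha}\geq0$ for every unit vector
$e_{\alpha}$ of the slice. By Appendix~\ref{app:ric}, the inequality for $e_{1}$ and
the sum over an orthonormal basis read
\begin{align}
\frac{\sqrt{A}}{N}\operatorname{div}_{\gamma}
\Bigl(\frac{N}{\sqrt{A}}\operatorname{grad}_{\gamma}F\Bigr)
&\geq\frac{G_{ij}\gamma^{ab}\partial_{a}\omega^{i}\partial_{b}\omega^{j}}{2N^{2}}
+O_{+}(u^{q-2}),\label{nec1}\\
G_{ij}\,h^{-1}(d\omega^{i},d\omega^{j})&\leq CN^{2}(1+u^{q-2}).\label{nec2}
\end{align}

Assume that (\ref{I}) fails, so that $F$ has the form (\ref{lead}). Discard the
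nonnegative term in (\ref{nec1}), divide by $\epsilon$, and let $u\to0$. We obtain
$\nabla^{a}(\varpi\nabla_{a}f)\geq0$ with $\varpi=\lim u^{1-\sigma}N/\sqrt{A}>0$. On a
closed connected manifold this forces $f$ to be constant, a contradiction. So
(\ref{I}) holds.

Next multiply (\ref{nec1}) by $u^{1-\sigma}N/\sqrt{A}$ and integrate over
$(\Sigma,\gamma)$. The left side drops out, leaving
\begin{equation}
\int_{\Sigma}G_{ij}\gamma^{ab}\partial_{a}\omega^{i}\partial_{b}\omega^{j}=O_{+}(u^{2\nu}).
\end{equation}
The leading term of $\partial_{a}\omega^{i}$ contributes a strictly positive
coefficient to this integral. Hence $\partial_{a}\omega^{i}=O_{+}(u^{\nu})$. Finally,
(\ref{nec2}) gives $\partial_{u}\omega^{i}=O(u^{\bar\sigma-1})$ at generic points, and
so everywhere. Thus (\ref{II}) holds too.

Sections \ref{sec:chart} and \ref{sec:class} therefore apply, and the tidal tensor is
$O((\tau_{H}-\tau)^{-2+\delta})$ for some $\delta>0$. Its product with $\tau_{H}-\tau$
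is integrable. Writing the Jacobi equation as a Volterra equation, we see that all
Jacobi fields have finite limits in a parallelly propagated frame.

To find the algebraic type of the divergence, contract (\ref{riem}) with the limiting
inverse metric:
\begin{equation}
\frac{R_{\lambda\lambda}}{S''}\to-\tfrac12\gamma_{H}^{ab}\Xi_{ab},\qquad
\frac{R_{\lambda I}}{S''}\to\tfrac12\Xi_{vI},\qquad \frac{R_{IJ}}{S''}\to0.
\end{equation}
If the Ricci tensor is bounded in the comoving frames of a shell, then $\Xi_{vI}=0$
and $\Xi_{ab}$ is traceless. The Weyl tensor divided by $S''$ then tends to
\begin{equation}
-\tfrac12\,\Xi_{ab}\,(d\lambda\wedge dY^{a})\otimes(d\lambda\wedge dY^{b}).
\label{typeN}
\end{equation}
This tensor is annihilated by the null vector $\partial_{v}$. We have proved the
following.

\medskip\noindent\textbf{Theorem 2.} \emph{Under the assumptions of
Sec.~\ref{sec:setup}, the null energy condition implies (\ref{I}) and (\ref{II}). The
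horizon then rotates rigidly, the metric extends continuously through it, and the
Jacobi fields along every particle of a shell have finite limits. Suppose in addition
that the horizon is singular and that the Ricci tensor is bounded in the comoving
frames of a shell. Then the leading divergence of the curvature is the Weyl tensor
(\ref{typeN}). Wherever it is nonzero it has type N, with the generator of the horizon
as the repeated principal null direction.}

\medskip
Einstein spaces satisfy both hypotheses on the Ricci tensor. Within our class, the
tidal singularity of the form found in \cite{HKS} is thus the only kind that they can
have. This conclusion uses no linearization about a smooth near-horizon geometry.

\section{Four-dimensional and spherically symmetric cases}\label{sec:four}

Let us return to the metric of \cite{OZ2},
\begin{equation}
ds^{2}=-N^{2}dt^{2}+\frac{du^{2}}{A}+g_{\theta\theta}d\theta^{2}
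+g_{\varphi\varphi}(d\varphi-\omega dt)^{2},
\label{four}
\end{equation}
with $\gamma$ smooth on the sphere. In the two situations below, the criterion needs no
change of coordinates. Put $\lambda_{0}=\int_{0}^{u}N\,du/\sqrt{A}$, where the integral
is taken at fixed $\theta$.

\medskip\noindent\textbf{Theorem 3.}
\emph{(i) Let $\partial_{\theta}\ln(N^{2}A)=O(N^{2})$. The horizon of (\ref{four}) is
regular if and only if each of the functions below has the indicated form:}
\begin{align}
N^{2},\ \omega,\ g_{\theta\theta},\ g_{\varphi\varphi}&:\quad
f_{0}(\theta)+f_{1}(\theta)\lambda_{0}+O(\lambda_{0}^{2}),\label{c1}\\
\partial_{\theta}\ln N^{2},\ N^{-2}\partial_{\theta}\omega&:\quad
f_{0}(\theta)+O(\lambda_{0}).\label{c2}
\end{align}
\emph{(ii) Let $p\geq1$ be an integer, let $q=p$ or $q=p+1$, and let all expansions be
Taylor series in $u$. The horizon is regular if and only if}
\begin{equation}
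\partial_{\theta}\ln(N^{2}A)=O(N^{2}),\qquad\partial_{\theta}\omega=O(N^{2}).
\label{c3}
\end{equation}
\emph{In that case it has a $C^{\infty}$ extension.}

\medskip\noindent\emph{Proof.} Write $Y=(\bar\theta,\bar\varphi)$. In corotating
coordinates, (\ref{gnc}) gives $g_{v\bar\varphi}=-g_{\varphi\varphi}\omega$. So a regular
horizon has $\omega=O(\lambda)$.

(i) The hypothesis implies (\ref{I}). Either side of the equivalence implies (\ref{II})
and $\omega=O(\lambda)$, so we may assume both. Note that $N^{2}=O(\lambda)$, since
$p\geq\sigma$. Equations (\ref{eik}) and (\ref{ray}) now give
\[
\partial_{\theta}x=O(\lambda),\qquad\theta=\bar\theta+O(\lambda^{2}),\qquad
\lambda=\lambda_{0}+O(\lambda^{3}),\qquad
\partial\varphi/\partial\bar\theta=-W+O(\lambda^{2}),
\]
where $W=\int_{0}^{\lambda_{0}}N^{-2}\partial_{\theta}\omega\,d\lambda_{0}=O_{+}(1)$.
Up to admissible terms $O(\lambda^{2})$, the metric (\ref{gnc}) is
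\begin{equation}
2dv\,(d\lambda-\partial_{\theta}\lambda_{0}\,d\bar\theta)-N^{2}dv^{2}
+g_{\theta\theta}d\bar\theta^{2}
+g_{\varphi\varphi}(d\bar\varphi-Wd\bar\theta-\omega dv)^{2}.
\end{equation}
The inequality $\mu>2$ says that its components have the form (\ref{c1}). This form is
preserved by sums, by products, and by division by a function with a nonzero limit.
Reading off the components in turn, we see that $\mu>2$ exactly when
$g_{\varphi\varphi}$, $W$, $\omega$, $g_{\theta\theta}$, $N^{2}$ and
$\partial_{\theta}\lambda_{0}$ have this form. Finally,
\[
\frac{\partial W}{\partial\lambda_{0}}=\frac{\partial_{\theta}\omega}{N^{2}},\qquad
\frac{\partial(\partial_{\theta}\lambda_{0})}{\partial\lambda_{0}}
=\partial_{\theta}\ln N^{2}-\partial_{\theta}F=\partial_{\theta}\ln N^{2}+O(\lambda_{0}).
\]
So the conditions on $W$ and $\partial_{\theta}\lambda_{0}$ are equivalent to (\ref{c2}).

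(ii) Here $\sigma=1$ or $1/2$. Assume (\ref{c3}), which implies (\ref{I}) and (\ref{II}).
Subtract the angle-independent terms $1/\hat a$ from (\ref{eik}) and $\hat c$ from
(\ref{ray}). The remaining right-hand sides are $u^{\sigma-1}$ times Taylor series in
$u^{\sigma}$. Hence $x_{a}$, $y_{a}$ and $\lambda$ are Taylor series in $u^{\sigma}$, and
$\mu=\infty$.

Conversely, let the horizon be regular. Since the exponents are integers, (\ref{II})
gives $\partial_{\theta}\omega=O(u^{p})$. For $q=p+1$, condition (\ref{I}) likewise gives
$F=O(u^{p})$. For $q=p$ it gives only $F=u^{p-1}f+O(u^{p})$, and we must show that $f=0$.
Put $a_{H}=\lim u^{-p}N\sqrt{A}$.

If $p=1$, then
$g_{v\bar\theta}=N^{2}\,\partial_{\theta}(1/a_{H})\ln u+O(\lambda)$. The absence of a term
$\lambda\ln\lambda$ makes $a_{H}$ constant, that is, $f=0$.

If $p\geq2$, then $a_{H}$ is constant and
$\partial_{\theta}x=-a_{H}^{-1}f'\ln u+O_{+}(1)$. Integrating (\ref{ray}), we obtain
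$\theta=\bar\theta-a_{H}^{-1}\gamma_{H}^{\theta\theta}f'\lambda\ln\lambda+O(\lambda)$.
Therefore
\[
\sqrt{\det g_{ab}}=\sqrt{\det\gamma_{H}}
\left(1-a_{H}^{-1}\,\lambda\ln\lambda\;\nabla^{a}\nabla_{a}f+O(\lambda)\right).
\]
Regularity makes $f$ harmonic. It has zero mean, so it vanishes. $\square$

\medskip
For $p=1$ the last step recovers the known link between regularity and constancy of the
surface gravity \cite{RW,MMV,TZ}.

Let us compare Theorem 3 with Table I of \cite{OZ2}. The thresholds in that table are not
necessary. They omit the terms $f_{1}$ in (\ref{c1}) and $f_{0}$ in (\ref{c2}), which are
integration constants. For $p=q$, for example, they exclude a term linear in $u$ from
$g_{\theta\theta}$, although the Kerr metric has such a term.

They are not sufficient either. Take $\gamma$ to be the unit sphere and
\begin{equation}
N^{2}=u^{3}e^{u\cos\theta},\qquad A=u^{2}e^{-u\cos\theta},\qquad\omega=0.
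\end{equation}
The product $N^{2}A$ and the leading coefficients are independent of $\theta$, so all the
thresholds are met. The curvature in the static frame is bounded. However,
$\lambda_{0}\approx\frac23u^{3/2}$ and $\partial_{\theta}\ln N^{2}=-u\sin\theta$, which
violates (\ref{c2}). Here $\partial_{\theta}\lambda_{0}\approx-\frac25u^{5/2}\sin\theta$,
so $\mu=5/3$. The horizon is truly naked, with tidal forces growing as
$(\tau_{H}-\tau)^{-1/3}$.

The first row of Table~\ref{tab} also contains truly naked horizons. An example is
$N^{2}=A=u^{2}$, $\omega=u\cos\theta$ on the unit sphere, which violates (\ref{II}). Its
scalar invariants are independent of $u$ because of the isometries
$(t,u)\to(t/c,cu)$.

As a check, consider spherical symmetry, with $\omega=0$ and
$\gamma=r^{2}(u)d\Omega^{2}$. Conditions (\ref{I}) and (\ref{II}) hold trivially, and
$\lambda$ is the quasiglobal coordinate. The metric (\ref{gnc}) becomes
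$2dv\,d\lambda-N^{2}dv^{2}+r^{2}d\Omega^{2}$. Thus $\mu>2$ means that
$d^{2}N^{2}/d\lambda^{2}$ and $d^{2}r/d\lambda^{2}$ are bounded, in agreement with
\cite{MM}.

\section{Conclusions}

We have obtained a necessary and sufficient criterion that separates regular rotating
horizons from singular ones. It allows for all cancellations between expansion
coefficients, and the motion of the observers is derived from the geodesic equation.
Either the tidal forces are unbounded on every shell, or the metric extends through a
Killing horizon with at least two continuous derivatives. Once (\ref{I}) and (\ref{II})
hold, the single exponent $\mu$ replaces the five numbers used in \cite{OZ2}. Under the
null energy condition these two conditions always hold, so a truly naked horizon deforms
a body falling with the shell only by a finite amount.

The results require a compact horizon with a nondegenerate limiting metric and expansions
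of the form (\ref{phg}). The extension is geometric, and we do not claim that it solves
given field equations in the interior. When (\ref{I}) or (\ref{II}) fails, we have proved
that tidal forces are unbounded on the shell as a whole, but we have not found their rate
along an individual particle.

\appendix

\section{Expressions for the Ricci tensor}\label{app:ric}

The extrinsic curvature of a slice is
\[
K=\frac{1}{2N}\mathcal{L}_{\omega}h
=\frac{d\omega^{i}\otimes\vartheta_{i}+\vartheta_{i}\otimes d\omega^{i}}{2N}.
\]
Since $\eta_{i}(\omega^{j})=0$, it is traceless and
$|K|^{2}=G_{ij}h^{-1}(d\omega^{i},d\omega^{j})/(2N^{2})$. For $X$ tangent to the slice,
the standard decomposition gives
\begin{align}
R_{00}&=\Delta_{h}N/N-|K|^{2},\\
\mathrm{Ric}(X,X)&=\mathrm{Ric}_{h}(X,X)-\frac{\mathrm{Hess}_{h}N(X,X)}{N}
+\frac{(\mathcal{L}_{\omega}K)(X,X)}{N}-2|K(X,\cdot)|^{2}.
\end{align}
By invariance of $K$, the third term in the second formula equals
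$G_{ij}X(\omega^{i})X(\omega^{j})/N^{2}$. The last two terms thus cancel in the trace, and
\begin{equation}
\sum_{\alpha}(R_{00}+R_{\alpha\alpha})=R_{h}+(D-2)\frac{\Delta_{h}N}{N}-(D-1)|K|^{2}.
\end{equation}
The first two terms on the right are $O(1+u^{q-2})$. This gives (\ref{nec2}).

For $X=e_{1}$, the last two terms of $\mathrm{Ric}(X,X)$ add up to
$G_{ij}e_{1}(\omega^{i})e_{1}(\omega^{j})/(2N^{2})$. This cancels the radial part of
$|K|^{2}$ in $R_{00}$. Put $B=A^{-1/2}$ and
$\chi=\frac12\sqrt{A}\,\partial_{u}\gamma=O_{+}(u^{q/2-1})$. Then
\begin{align*}
\Delta_{h}N-\mathrm{Hess}_{h}N(e_{1},e_{1})
&=\Delta_{\gamma}N+e_{1}(N)\operatorname{tr}\chi,\\
\mathrm{Ric}_{h}(e_{1},e_{1})
&=-\Delta_{\gamma}B/B-e_{1}(\operatorname{tr}\chi)-|\chi|^{2}.
\end{align*}
Consequently
\begin{equation}
R_{00}+R_{11}=\frac{\Delta_{\gamma}N}{N}-\frac{\Delta_{\gamma}B}{B}
-\frac{G_{ij}\gamma^{ab}\partial_{a}\omega^{i}\partial_{b}\omega^{j}}{2N^{2}}
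+O_{+}(u^{q-2}).
\end{equation}
The first two terms equal
$(NB)^{-1}\operatorname{div}_{\gamma}(NB\operatorname{grad}_{\gamma}F)$. This gives
(\ref{nec1}).

\section{Velocity in the new coordinates}\label{app:vel}

The shift $w_{a}=\pi_{a}+E\partial_{a}x$ is a canonical transformation. By (\ref{H}) and
(\ref{eik}), the new Hamiltonian is
\begin{equation}
\mathcal{H}=H-E\partial_{u}x=\frac{N}{\sqrt{A}}\,
\frac{2E\,w\cdot\partial x-|w|^{2}-1}
{\sqrt{E^{2}-M}+E\sqrt{1-N^{2}|\partial x|^{2}}}+O(u^{\infty}).
\end{equation}
By (\ref{beta}) and (\ref{dx}), $|w|=O(u^{-\beta})$. The denominator is bounded away from
zero. Its angular derivatives at fixed $w$ are bounded, because $2\beta<p$. Hamilton's
equation therefore gives
\begin{equation}
|Dw/du|\leq Cu^{\sigma-1}\left(1+u^{-\beta}|w|\right).
\end{equation}
The coefficients are integrable since $\beta<\sigma$, so $w$ is bounded by Gronwall's
inequality. It follows that $A\mathcal{H}^{2}=O(u^{p-2\beta})$ is bounded as well.

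Let $P=\pi_{u}du+\pi_{a}dy^{a}$. We have $|P|_{h}^{2}=E^{2}/N^{2}-1$,
$|dx|_{h}^{2}=1/N^{2}+O(u^{\infty})$ and $U^{v}=E/N^{2}+h^{-1}(P,dx)$. Hence
\begin{equation}
2EU^{v}-1=|P+E\,dx|_{h}^{2}+O(u^{\infty})=A\mathcal{H}^{2}+|w|^{2}+O(u^{\infty}),
\end{equation}
and $U^{v}$ is bounded.

In the coordinates (\ref{gnc}), the components of $U$ grow at most as a power of
$1/\lambda$. Up to $O(\lambda^{\infty})$, conservation of energy and the normalization of
$U$ then read
\begin{equation}
U^{\lambda}=-E-g_{vI}U^{I},\qquad
g_{ab}U^{a}U^{b}=2EU^{v}+g_{vv}(U^{v})^{2}-1.
\end{equation}
Together with (\ref{cont}), these relations prove (\ref{vel}).

\begin{thebibliography}{99}
\bibitem{HR} G. T. Horowitz and S. F. Ross, Phys. Rev. D \textbf{56}, 2180 (1997).
\bibitem{PZ} V. Pravda and O. B. Zaslavskii, Class. Quantum Grav. \textbf{22}, 5053
(2005), arXiv:gr-qc/0510095.
\bibitem{Z} O. B. Zaslavskii, Phys. Rev. D \textbf{76}, 024015 (2007), arXiv:0706.2727.
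\bibitem{BEOZ} K. A. Bronnikov, E. Elizalde, S. D. Odintsov and O. B. Zaslavskii,
Phys. Rev. D \textbf{78}, 064049 (2008), arXiv:0805.1095.
\bibitem{MM} H. Maeda and C. Mart\'{\i}nez, \emph{Existence and absence of Killing
horizons in static solutions with symmetries}, arXiv:2402.11012.
\bibitem{MMV} A. J. M. Medved, D. Martin and M. Visser, Phys. Rev. D \textbf{70}, 024009
(2004), arXiv:gr-qc/0403026.
\bibitem{TZ} I. V. Tanatarov and O. B. Zaslavskii, Phys. Rev. D \textbf{86}, 044019
(2012), arXiv:1206.2580.
\bibitem{OZ1} H. V. Ovcharenko and O. B. Zaslavskii, \emph{Axially symmetric rotating
black hole with regular horizons}, arXiv:2211.08061.
\bibitem{OZ2} H. V. Ovcharenko and O. B. Zaslavskii, \emph{Naked and truly naked rotating
black holes}, arXiv:2501.13719. Comparisons refer to the preprint version.
\bibitem{Clarke} C. J. S. Clarke, Commun. Math. Phys. \textbf{32}, 205 (1973).
\bibitem{Racz} I. R\'acz, Class. Quantum Grav. \textbf{27}, 155007 (2010).
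\bibitem{HKS} G. T. Horowitz, M. Kolanowski and J. E. Santos, \emph{Almost all extremal
black holes in AdS are singular}, arXiv:2210.02473.
\bibitem{HKRS} G. T. Horowitz, M. Kolanowski, G. N. Remmen and J. E. Santos,
Phys. Rev. Lett. \textbf{131}, 091402 (2023).
\bibitem{MI} V. Moncrief and J. Isenberg, Commun. Math. Phys. \textbf{89}, 387 (1983).
\bibitem{CR} G. N. Candlish and H. S. Reall, Class. Quantum Grav. \textbf{24}, 6025 (2007).
\bibitem{KIMT} M. Kimura, H. Ishihara, K. Matsuno and T. Tanaka, \emph{A simple diagnosis
of non-smoothness of black hole horizon: Curvature singularity at horizons in extremal
Kaluza-Klein black holes}, arXiv:1407.6224.
\bibitem{RW} I. R\'acz and R. M. Wald, Class. Quantum Grav. \textbf{9}, 2643 (1992).
\end{thebibliography}

\end{document}
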